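\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tw}{\mathcal{T}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title{Goldbach's problem with prime pairs of a single bounded gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call $p$ an $h$-twin prime if $p$ and $p+h$ are both prime. We prove unconditionally that for every $\varepsilon>0$ and every large $N$ there is an even $h$, bounded in terms of $\varepsilon$, such that all but $\varepsilon N$ even integers up to $N$ are sums of two $h$-twin primes, and every odd integer in $[\varepsilon N,N]$ is a sum of three. One gap serves for all summands and all represented integers.

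The proof combines the Maynard--Tao sieve with an upper bound for prime pairs in Bohr sets whose constant is strictly less than $4$. A Ramsey-theoretic argument and Kneser's inequality then produce a gap $h$ for which the $h$-twin primes have a dense model occupying more than half of the available space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about Goldbach's problem for primes that belong to prime pairs. For an even integer $h\geq 2$ put
\[
\Tw_h\coloneqq\{p:\ p\text{ and }p+h\text{ are both prime}\}.
\]
One expects every large $m\equiv4\pmod 6$ to lie in $\Tw_2+\Tw_2$, which is essentially a conjecture of Dubner~\cite{dubner}. When $6\mid h$, one expects every large even integer to lie in $\Tw_h+\Tw_h$.

There are two classical substitutes for the twin prime conjecture. Chen's theorem keeps the gap $2$ and allows $p+2$ to have two prime factors. The theorem of Zhang~\cite{zhang} and Maynard~\cite{maynard} keeps both numbers prime and shows that $\Tw_h$ is infinite for some bounded $h$. Grimmelt and Ter\"av\"ainen~\cite{GT} solved Goldbach's problem for the first substitute outside a power-saving exceptional set. We treat the second.

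\begin{theorem}\label{MT}
For every $\varepsilon>0$ there is a constant $H$ with the following property. Let $h_0\in\N$, and let $N$ be large in terms of $\varepsilon$ and $h_0$. Then there is an even multiple $h$ of $h_0$, with $0<h\leq Hh_0$, such that
\begin{enumerate}[label=(\roman*)]
\item all but at most $\varepsilon N$ even integers $m\leq N$ are sums of two elements of $\Tw_h$;
\item every odd integer $m\in[\varepsilon N,N]$ is a sum of three elements of $\Tw_h$.
\end{enumerate}
\end{theorem}

The main case is $h_0=1$. For each $h_0$, one of the boundedly many candidates for $h$ works for infinitely many $N$, and each $h$ is a candidate for at most $H$ values of $h_0$. This gives the following.

\begin{corollary}
For every $\varepsilon>0$, the even $h$ for which \textup{(i)} and \textup{(ii)} hold for infinitely many $N$ form a set of positive lower density. In particular, the supremum over $h$ of the upper density of $\Tw_h+\Tw_h$ equals $1/2$, the density of the even numbers.
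\end{corollary}

The exceptional set in Theorem~\ref{MT} is larger than the one in~\cite{GT}, and neither theorem implies the other. We do not compute $H$. The dependence of $h$ on $N$ cannot be removed without progress on bounded gaps themselves, as no single $\Tw_h$ is known to meet every long interval $[N/3,N]$.

\subsection{Previous works}

Matom\"aki and Shao~\cite{MS} proved that every large odd integer is a sum of three primes, each of which has another prime within a bounded distance. Bienvenu, Shao and Ter\"av\"ainen~\cite{BST} extended this to linear systems of finite complexity. These are theorems about the union $\bigcup_{h\leq H}\Tw_h$: the gap may change from one summand to the next, and from one represented integer to the next.

For a single $\Tw_h$, Pintz~\cite{pintz} showed that some bounded $h$ gives arbitrarily long arithmetic progressions. There the pigeonhole principle selects $h$, because progressions occur in every relatively dense set. For Goldbach's problem this does not work. If the primes are split into ten classes according to the first decimal digit of the fractional part of $\sqrt2p$, then the sumset of each class misses at least four fifths of the even numbers. We know of no earlier theorem of Goldbach or Vinogradov type for a single $\Tw_h$ with $h$ bounded.

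For unrestricted primes, recent work on the exceptional set~\cite{LL,PA} starts from a zero-free half-plane for Dirichlet $L$-functions. We need no information about zeros beyond the Bombieri--Vinogradov theorem.

\subsection{Background and strategy}

The following overview is informal.

\subsubsection{Prime pairs as edges of a graph}
Banks, Freiberg and Maynard~\cite{BFM} showed, using second moments, that the primes found by the Maynard--Tao sieve cannot be concentrated in a small part of the tuple. If the upper bound for prime pairs loses a factor $C_0$, then the primes spread over a proportion $1/C_0$ of the tuple. Selberg's sieve gives $C_0=4$. Merikoski~\cite{merikoski} obtained $C_0<4$ from an inequality of Chen~\cite{chen} and Pan.

We prove a version of these estimates in Fourier space, approximating sifted functions by the Cram\'er model in the spirit of~\cite{GT}. Green's transference method~\cite{green} then attaches to each gap $h$ a dense set $\mathcal D_h$ on which $\Tw_h$ is present, as far as exponential sums can tell. For an integer $n$, join two shifts $h<h'$ if $n+h\notin\mathcal D_{h'-h}$. The sieve shows that this graph contains no large blow-up of a graph with fractional chromatic number above $C_0$.

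\subsubsection{The role of the constant $4$}
Imagine that the primes in each short interval were confined to those $n$ for which $\alpha n^2$ lies in an arc of length $1/C_0$, the arc depending on the interval. This is compatible with the first and second moments above. It would confine every $\Tw_h$ to the Bohr set $\|2\alpha hn+\alpha h^2\|\leq1/C_0$, of density $2/C_0$. So we can hope to pass density $1/2$, which is what the binary problem needs, only when $C_0<4$.

\subsubsection{Linear phases and Kneser's inequality}
The main new ingredient, Proposition~\ref{prop:comb}, shows that this example is the worst one. Suppose that every $\mathcal D_h$ avoids a set of density about $1/2$ defined by boundedly many linear phases. The frequencies may depend on $h$ in an arbitrary way. We choose the shifts with an idempotent ultrafilter, which makes the linear relations among the frequencies homogeneous.

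The frequencies attached to a pair of shifts depend only on their difference. We deduce from this that the graph above is built out of Cayley graphs on a \emph{connected} compact group. By Kneser's inequality, an independent set in such a Cayley graph of density $1/2$ has measure at most $1/4$. This contradicts $C_0<4$.

\section{Notation and structure}

\subsection{Notation}
We write $L=\log N$, $e(x)=e^{2\pi ix}$, $\T=\R/\Z$ and $\Z_X=\Z/X\Z$. The distance from $x$ to $\Z$ is $\|x\|$, and $n\sim Y$ means $Y/2<n\leq Y$. The symbol $*$ is additive convolution, and $\widehat f(\alpha)=\sum_nf(n)e(\alpha n)$. We put
\[
\Lambda_q(n)\coloneqq\frac{q}{\varphi(q)}\1_{(n,q)=1},\qquad
\vartheta(n)\coloneqq\frac{\log n}{L}\1_{n\text{ prime},\ N^{1/2}<n\leq N}.
\]
Let $\Lip(M)$ be the set of functions $\T^M\to[0,1]$ with Lipschitz constant at most $M$ for the sup metric.

For functions on $[1,N]$, extended by zero, we write $f\approx g$ if $\|\widehat f-\widehat g\|_\infty\ll NL^{-A}$ for every $A$. The implied constant may depend on anything except $N$. A finitely supported function $f$ is \emph{$A_0$-tame} if
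\[
\sum_n|f(n)|\leq A_0N\qquad\text{and}\qquad\int_0^1|\widehat f(\alpha)|^{5/2}\d\alpha\leq A_0N^{3/2}.
\]
If $f$ and $g$ are $A_0$-tame and $\|\widehat f-\widehat g\|_\infty\leq\beta N$, then Parseval's identity and Fourier inversion give
\begin{equation}\label{eq:transfer}
\sum_m|f*f(m)-g*g(m)|^2\ll_{A_0}\beta N^3,\qquad \|f*f*f-g*g*g\|_\infty\ll_{A_0}\beta^{1/2}N^2 .
\end{equation}

\subsection{Choices of parameters}
Absolute constants $0<\delta<1/100$ and $C_0<4$ are chosen in Section~\ref{sec:sieve}. We then fix an absolute constant $0<\eta<1/100$ with
\begin{equation}\label{eq:sigma}
\sigma\coloneqq\frac14+4\eta<\frac1{C_0}.
\end{equation}
We use two primorials $Q=\prod_{p\leq w_0}p$ and $W=\prod_{p\leq w}p$, where $w_0\leq w$ are large integers independent of $N$. The integer $N$ is always large in terms of all other parameters.

\begin{definition}[Configurations]
A graph is \emph{crowded} if some probability measure on its vertices gives mass less than $\sigma$ to every independent set. An \emph{$(R,s)$-configuration} is obtained from a crowded graph with at most $R$ vertices by replacing each vertex with $s$ vertices and each edge with a complete bipartite graph.
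\end{definition}

Subgraphs are not required to be induced.

\subsection{Sieve definitions}
Put
\[
z\coloneqq\exp(L^{1/2}),\qquad B\coloneqq L\prod_{p\leq z}(1-1/p).
\]
By a \emph{tuple} we mean a fixed list $h_1,\dots,h_k$ of distinct non-negative multiples of $W$, where $w>2k$. Let $\nu_p$ be the number of classes it occupies modulo $p$. Its \emph{Cram\'er model} is
\[
r(n)\coloneqq\prod_{p\leq z}\Bigl(1-\frac{\nu_p}p\Bigr)^{-1}\1_{p\nmid(n+h_1)\cdots(n+h_k)}.
\]
We abbreviate $\vartheta_i(n)=\vartheta(n+h_i)$.

\begin{definition}[Divisor sums]
A \emph{divisor sum} is an expression
\[
U(n)=\sum_{d_1\mid n+h_1,\dots,d_k\mid n+h_k}\gamma(d_1,\dots,d_k),
\]
where each $d_i$ is square-free with all prime factors above $z$, and $\gamma\ll\tau(d_1\cdots d_k)^{O(1)}$. Its \emph{moduli} are the products $d=d_1\cdots d_k$ with $\gamma\neq0$, and we put $\langle U\rangle\coloneqq\sum\gamma(d_1,\dots,d_k)/d$.
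\end{definition}

If $U$ and $U'$ involve disjoint sets of shifts, then $\langle UU'\rangle=\langle U\rangle\langle U'\rangle$.

\begin{definition}[Flexible moduli]
An integer $d$ is \emph{flexible of level $D$} if for every $Y\in[1,N^{1/5}]$ it can be written as $d'd''$ with $d'\leq D/Y$ and $d''\leq Y$.
\end{definition}

Multiplying such a $d$ by an integer of size at most $D'$ gives a flexible integer of level $DD'$.

\subsection{Structure}
Section~\ref{sec:fourier} shows that divisor sums can be replaced by constants in Fourier space. Section~\ref{sec:sieve} constructs the sieve weights, and Section~\ref{sec:dense} turns them into dense sets. Section~\ref{sec:comb} contains the combinatorial argument and is independent of Sections~\ref{sec:fourier}--\ref{sec:dense}. Theorem~\ref{MT} is proved in Section~\ref{sec:final}.

\section{Fourier approximation by the Cram\'er model}\label{sec:fourier}

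\subsection{Properties of the model}
In the next two lemmas it is essential that the implied constants do not depend on $w$ or on the tuple.

\begin{lemma}[Restriction]\label{lem:restr}
Let $r^*$ be either $r$, or the function $n\mapsto\Lambda_W(qn+b)/\Lambda_q(b)$ with $q\mid W$ and $(b,q)=1$, in which case put $k=1$. Let $\omega\geq0$ on $[1,N]$ satisfy $\sum\omega^2\ll NL^{O(1)}$ and $\omega\approx cr^*$, where $0\leq c\leq2$. If $|f|\leq\omega$, then for all $\theta\in\R$ we have
\[
\sum_{\xi\in\Z_N}|\widehat f(\theta+\xi/N)|^{5/2}\ll_kN^{5/2}.
\]
In particular, $f$ is $O_k(1)$-tame.
\end{lemma}

\begin{proof}
We may reduce $b$ modulo $W$. Then $r^*$ is at most $O_k(1)$ times the enveloping sieve of Green and Tao~\cite[Proposition 3.1]{GTrestr}, with sifting parameter $\lfloor z\rfloor$ or $w$. By~\cite[Proposition 4.1]{GTrestr}, if $\Xi\subseteq\Z_N$ and $P(n)=\sum_{\xi\in\Xi}c_\xi e(\xi n/N)$ with $|c_\xi|\leq1$, then
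\[
\sum_{n\leq N}r^*(n)|P(n)|^2\ll_kN|\Xi|^{11/10}.
\]
Hence $\sum\omega|P|^2\ll_kN|\Xi|^{11/10}+|\Xi|^2NL^{-3A}$ for any fixed $A$, and in particular $\sum\omega\ll_kN$.

Let $\Xi$ be the set of $\xi$ with $|\widehat f(\theta+\xi/N)|\geq uN$, where $u\geq L^{-A}$. For suitable $c_\xi$ we have $u|\Xi|N\leq\sum\omega|P|$, so the Cauchy--Schwarz inequality gives $|\Xi|\ll_ku^{-20/9}$. Since $20/9<5/2$, we may sum dyadically over $u$. The values below $NL^{-A}$ are handled by Parseval's identity when $A$ is large. Tameness follows on integrating over $\theta$.
\end{proof}

\begin{lemma}[Uniformity]\label{lem:unif}
If $(b,W)=1$ and $\alpha\in\R$, then
\[
\sum_{\substack{n\leq N\\ n\equiv b\ (W)}}(r(n)-\Lambda_W(n))e(\alpha n)\ll_k\frac{N}{w^{1/2}\varphi(W)}.
\]
\end{lemma}

\begin{proof}
Put $g(y)=r(Wy+b)/\Lambda_W(b)$ and $\Pi(u)=\prod_{i,j}(Wu+h_i-h_j)$, and let $|u|\leq N^{1/2}$. By the fundamental lemma~\cite[Lemma 6.8]{cribro}, on intervals of length $\asymp N/W$ the function $g$ has mean $1+o(1)$, and $g(y)g(y+u)$ has mean $\mathfrak S(u)+o(1)$, where
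\[
\mathfrak S(u)=\prod_{w<p\leq z}\Bigl(1+O_k\Bigl(\frac1{p^2}+\frac{\1_{p\mid\Pi(u)}}p\Bigr)\Bigr).
\]
The polynomial $\Pi$ has at most $k^2$ roots modulo each $p>w$. Expanding the product, we find that the mean of $|\mathfrak S(u)-1|$ over $|u|\leq N^{1/2}$ is $\ll_k1/w+N^{-1/2}L^{O_k(1)}$. The lemma follows from van der Corput's inequality.
\end{proof}

\subsection{Minor arcs}
Let $C$ be large. Every $\alpha$ satisfies $|\alpha-a/q|\leq L^C/(qN)$ for some coprime $a,q$ with $q\leq NL^{-C}$. Call $\alpha$ \emph{major} if we can take $q\leq L^C$, and \emph{minor} otherwise. For minor $\alpha$ and $Y\ll N^{1-\delta}$, Vinogradov's estimate~\cite[Lemma 13.7]{IK} gives
\begin{equation}\label{eq:vino}
\sum_{1\leq y\leq Y}\min\bigl(N/y,\|\alpha y\|^{-1}\bigr)\ll NL^{1-C}.
\end{equation}
By Cauchy--Schwarz, the same sum with a weight $\tau(y)^{O(1)}$ is $\ll NL^{O(1)-C/2}$.

The next proof adapts the dispersion argument of Mikawa~\cite{mikawa} and Matom\"aki~\cite{matomaki}, allowing the residue class to vary with the modulus.

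\begin{lemma}[Minor arc estimate]\label{lem:minor}
Let $C$ be large in terms of $A$, and let $\alpha$ be minor. Then
\[
\sum_d\max_b\Bigl|\sum_{\substack{n\leq N\\ n\equiv b\ (d)}}\Lambda(n)e(\alpha n)\Bigr|\ll NL^{-A},
\]
where $d$ runs over the square-free integers that are flexible of level $N^{1/2-2\delta}$.
\end{lemma}

\begin{proof}
Classes that are not reduced contribute negligibly, so fix a reduced class $b(d)$ for each $d$. Apply Vaughan's identity with both parameters equal to $N^{1/3}$. In the type I sums a variable of size at most $N^{1/3}$ multiplies a smooth variable. These sums are acceptable by~\eqref{eq:vino} with $Y=N^{5/6}$.

The remaining sums are bilinear in $n_1\sim N_1$ and $n_2\sim N_2$, with $N_1\leq N_2\ll N^{2/3}$ and $n_1n_2\leq N$. By Shiu's bound~\cite{shiu} for divisor sums in progressions, we may discard the ranges with $N_1N_2<NL^{-A'}$ and the coefficients exceeding $L^{A'}$, where $A'=O_A(1)$. Factor each $d$ as $d_1d_2$ with $d_1\ll N_1N^{-2\delta}$ and $d_2\ll N^{1/2}/N_1$. It now suffices to save an arbitrary power of $L$ in
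\[
S=\sum_{d_1\sim D_1}\sum_{d_2}c(d_1,d_2)\sum_{\substack{n_1\sim N_1,\ n_2\sim N_2,\ n_1n_2\leq N\\ n_1n_2\equiv b(d_1d_2)\ (d_1d_2)}}a_{n_1}a'_{n_2}e(\alpha n_1n_2),
\]
where all coefficients are bounded by $1$.

Apply Cauchy--Schwarz in $(d_1,n_2)$, which duplicates $(d_2,n_1)$ into $(d_2',n_1')$. Write $b=b(d_1d_2)$ and $b'=b(d_1d_2')$. The variable $n_2$ runs over an interval and over at most one class modulo $d_1[d_2,d_2']\leq N_2N^{-\delta}$. Its range is empty unless $b'n_1\equiv bn_1'\pmod{d_1}$. With $g=(b-b',d_1)$, this congruence forces $n_1-n_1'=gj$, and each $j$ comes from $O(N_1g/D_1)$ pairs $(n_1,n_1')$. Write
\[
d_1=gv_1,\qquad v_2=(d_2,d_2'),\qquad d_2=v_2v_3,\qquad d_2'=v_2v_4,\qquad v=v_1v_2v_3v_4.
\]
Summing over $n_2$, we obtain
\[
|S|^2\ll N_1N_2\sum_{\substack{g\ll N_1N^{-2\delta},\ v_1,\dots,v_4\\ gv\leq N_2N^{-\delta}}}g\sum_{|j|\leq N_1/g}\min\Bigl(\frac{N_2}{gv},\|\alpha jg^2v\|^{-1}\Bigr).
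\]

Restrict to one of the $O(L^5)$ boxes $g\sim G$, $v_i\sim V_i$, $|j|\leq2N_1/G$, and put $N'=N_2/(GV_1V_2V_3V_4)\gg N^\delta$. The contribution of the box is $O(N^2)$ times the mean of $\min(1,(N'\|\alpha jg^2v\|)^{-1})$ over it. Suppose that this mean is at least $L^{-A''}$. Then $\|\alpha jg^2v\|\leq2L^{A''}/N'$ for a proportion $\gg L^{-A''}$ of the box, and we may discard $j=0$.

Put $Y=N_1N_2/N'\ll N^{1-\delta}$. If $G\leq L^{3A''}$, consider the integers $y=jg^2v$. Otherwise use Cauchy--Schwarz to duplicate $g$, discard $g=g'$, and consider $y=j(g-g')(g+g')v$. In either case we have $\gg YL^{-4A''}$ choices of the variables for which
\[
0<|y|\ll Y\qquad\text{and}\qquad\|\alpha y\|\leq4L^{A''}/N'.
\]
Each $y$ arises $O(\tau_7(|y|))$ times, so by Cauchy--Schwarz there are $\gg YL^{-O(A'')}$ distinct values of $y$. They contribute $\gg N_1N_2L^{-O(A'')}$ to the sum in~\eqref{eq:vino}, which is impossible for large $C$.
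\end{proof}

\subsection{Removing divisor sums}

\begin{proposition}\label{prop:removal}
Let $U$ be a divisor sum.
\begin{enumerate}[label=(\roman*)]
\item If the moduli of $U$ are at most $N^{9/10}$, then $rU\approx\langle U\rangle r$.
\item If $U$ does not involve the shift $h_i$ and its moduli are flexible of level $N^{1/2-3\delta}$, then $B\vartheta_irU\approx\langle U\rangle r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Terms in which $d_1,\dots,d_k$ are not pairwise coprime contribute nothing to $U$, and $O(L^{O(1)}/z)$ to $\langle U\rangle$. We remove them. Replacing $1/d$ by $1/\varphi(d)$ in $\langle U\rangle$ has the same small cost. We may also replace $\vartheta$ by $\Lambda/L$, with an error $N^{1/2+o(1)}$.

For major $\alpha$ it is enough, by partial summation, to compare the two sides over $n\leq x$, $n\equiv b\pmod q$, where $x\leq N$ and $q\leq L^C<z$. If $(q,\prod_j(b+h_j))>1$, both sides vanish. Otherwise fix $d_1,\dots,d_k$ and impose the conditions $d_j\mid n+h_j$. Sift by the primes $p\leq z$, $p\nmid q$, using the fundamental lemma at level $N^\delta$. The sifting density is $\nu_p/p$ in case (i) and $(\nu_p-1)/(p-1)$ in case (ii). So the sums of $r$ and of $B\vartheta_ir$ have the respective main terms
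\[
\frac x{qd}\prod_{p\mid q}\Bigl(1-\frac{\nu_p}p\Bigr)^{-1}\qquad\text{and}\qquad\frac x{q\varphi(d)}\prod_{p\mid q}\Bigl(1-\frac{\nu_p}p\Bigr)^{-1},
\]
with relative error $O(\exp(-\delta L^{1/2}))$. After summation over $d_1,\dots,d_k$ the sieve remainders are $O(NL^{-A})$ for every $A$. This is trivial in case (i). In case (ii) it follows from the Bombieri--Vinogradov theorem and Cauchy--Schwarz. Comparison with the case $U=1$ of (i) settles the major $\alpha$.

The same calculation with $q=1$ shows that replacing $r$ by its upper bound sieve of level $N^\delta$ changes each of $r$, $rU$ and $B\vartheta_irU$ by $O(NL^{-A})$ in $\ell^1$. After this replacement, each exponential sum is a combination of sums over residue classes to square-free moduli $d_0d$ with $d_0\leq N^\delta$. The total weight of a modulus is $\ll(L\tau(d_0d))^{O(1)}$. For minor $\alpha$ these sums are acceptable by~\eqref{eq:vino} in case (i), and by Lemma~\ref{lem:minor} and Cauchy--Schwarz in case (ii).
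\end{proof}

\section{A variant of the Maynard--Tao sieve}\label{sec:sieve}

In this section we prove a Fourier-space version of the moment estimates of~\cite{BFM} and~\cite{merikoski}.

\begin{proposition}\label{prop:sieve}
There is an absolute constant $C_0<4$ with the following property. For every $\beta>0$ and every $k$ that is large in terms of $\beta$, there is $\rho\geq1/(\beta k)$ such that every tuple $h_1,\dots,h_k$ admits non-negative functions $\omega$ and $\Omega_{ij}$ $(i\neq j)$ on $[1,N]$ with
\[
\omega\approx cr,\qquad\vartheta_i\omega\approx c_ir,\qquad\vartheta_i\vartheta_j\omega\leq\Omega_{ij}\approx c_{ij}r,\qquad\sum\omega^2\ll NL^{O(1)}.
\]
Here $c,c_i,c_{ij}$ are numbers satisfying $|c-1|\leq\beta$, $|c_i-\rho|\leq\beta\rho$ and $c_{ij}\leq C_0\rho^2$.
\end{proposition}

\subsection{A majorant for prime pairs}

\begin{lemma}\label{lem:chen}
For a suitable absolute $\delta$ there is an absolute $C_1<4$ such that, for $i\neq j$,
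\[
\vartheta_i\vartheta_j\leq\vartheta_iU_1+U_2,\qquad B\langle U_1\rangle+B^2\langle U_2\rangle\leq C_1.
\]
Here $U_1$ is a divisor sum in the shift $h_j$ whose moduli are flexible of level $N^{1/2-5\delta}$, and $U_2$ is a divisor sum in $h_i,h_j$ whose moduli are at most $N^{4/5}$.
\end{lemma}

\begin{proof}
We use the inequality of Chen and Pan with a very short range of primes, so that no numerical work is needed. Let $\kappa>0$ be small, and put
\[
D=N^{1/2-5\delta},\qquad y_1=D^{1/3-\kappa},\qquad y_2=D^{1/3+2\kappa}=D/y_1^2.
\]
Let $S(m)$ be the indicator of $m$ having no prime factor in $(z,y_1)$, and let $v(m)$ count the primes $p\mid m$ in $[y_1,y_2)$. Since $\binom v3\geq v-2$, we have
\[
\vartheta(m)\leq S(m)\Bigl(1-\frac{v(m)}2+\frac12\binom{v(m)}3\Bigr).
\]

Let $S^+\geq S$ be the upper linear sieve of level $D$ for the primes in $(z,y_1)$. For $y_1\leq p<y_2$, let $S_p^-\leq S$ be the lower linear sieve of level $D/p\geq y_1^2$. Let $S^*$ be the upper linear sieve of level $N^{1/15}$ for the primes in $(z,N^{1/30})$. It majorises both $S$ and $\vartheta$, and $0\leq\langle S^*\rangle\ll1/B$. With $m=n+h_j$, the required pointwise inequality holds for
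\[
U_1(n)=S^+(m)-\frac12\sum_{\substack{p\mid m\\ y_1\leq p<y_2}}S_p^-(m),\qquad U_2(n)=\frac12S^*(n+h_i)S^*(m)\binom{v(m)}3.
\]
The moduli of $U_2$ are at most $N^{2/15}y_2^3\leq N^{4/5}$, and $B^2\langle U_2\rangle\ll\kappa^3$ by Mertens' theorem.

A linear sieve of level $D'\geq y_1^2$ is supported on products of primes $y_1>p_1>p_2>\cdots$ satisfying $p_1\cdots p_{l-1}p_l^2\leq D'$ for all $l$. Such a product is flexible of level $D'$. Indeed, distribute its primes in order between two factors with capacities $D'/Y$ and $Y$. If $p_l$ fitted in neither, we would have $p_1\cdots p_{l-1}p_l^2>D'$. Hence the moduli of $U_1$ are flexible of level $D$.

For level $D'=y_1^s$, the linear sieve~\cite[Theorem 11.12 and Section 12.1]{cribro} and Mertens' theorem give
\begin{align*}
B\langle S^+\rangle&\leq\frac{2L}{\log D'}\Bigl(1+\int_2^{s-1}\frac{\log(u-1)}u\d u\Bigr)+o(1)&&(3\leq s\leq5),\\
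B\langle S^-\rangle&\geq\frac{2L}{\log D'}\log(s-1)-o(1)&&(2\leq s\leq4).
\end{align*}
For $S^+$ we have $s=3+9\kappa+O(\kappa^2)$, so the integral is $81\kappa^2/4+O(\kappa^3)$. Writing $p=D^t$, we find that $B\sum_p\langle S_p^-\rangle/p$ is at least $2L/\log D$ times
\[
\int_{1/3-\kappa}^{1/3+2\kappa}\log\Bigl(\frac{1-t}{1/3-\kappa}-1\Bigr)\frac{\d t}{t(1-t)}-o(1)=\frac{243}4\kappa^2+O(\kappa^3).
\]
Altogether,
\[
B\langle U_1\rangle+B^2\langle U_2\rangle\leq\frac4{1-10\delta}\Bigl(1-\frac{81}8\kappa^2+O(\kappa^3)\Bigr),
\]
with an absolute implied constant. Choose first $\kappa$ and then $\delta$ small enough.
\end{proof}

\subsection{Construction of the weights}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
Fix $C_0\in(C_1,4)$. We may assume that $\beta$ is small. For $G$ supported on the simplex $\{u_i>0,\ \sum u_i<\delta\}$ put
\[
I=\int G^2,\qquad I_i=\int\Bigl(\int G\d u_i\Bigr)^2,\qquad I_{ij}=\int\Bigl(\iint G\d u_i\d u_j\Bigr)^2.
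\]
As in~\cite{maynard}, we take $G$ close to a product. There is a compactly supported $g_0\geq0$ on $(0,\infty)$ with $\int g_0^2=1$, $\int ug_0^2\leq1$ and $(\int g_0)^2\geq2/(\beta\delta)$. It is obtained by truncating, normalising and dilating $1/((2+u)\log(2+u))$. Put
\[
a=\frac{\delta}{2k},\qquad g(u)=a^{-1/2}g_0(u/a),\qquad\rho=\Bigl(\int g\Bigr)^2\geq\frac1{\beta k}.
\]
Restrict $\prod_ig(u_i)$ to the simplex. Then $I_{ij}\leq\rho^2$, and the law of large numbers gives $I\to1$ and $I_i/\rho\to1$ as $k\to\infty$. By approximation in $L^2$, for large $k$ there is a smooth $G$, compactly supported in the simplex, with
\[
|I-1|<\beta,\qquad|I_i-\rho|<\beta\rho,\qquad I_{ij}<(1+\beta)\rho^2.
\]

Let $F(t)=\int_{u_1\geq t_1,\dots,u_k\geq t_k}G(u)\d u$ and
\[
\lambda(n)=\sum_{d_1\mid n+h_1,\dots,d_k\mid n+h_k}\mu(d_1)\cdots\mu(d_k)F\Bigl(\frac{\log d_1}L,\dots,\frac{\log d_k}L\Bigr),
\]
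where the $d_l$ have all prime factors above $z$. Let $\lambda_i$ and $\lambda_{ij}$ be the parts of this sum with $d_i=1$ and with $d_i=d_j=1$. The three squares are divisor sums with moduli at most $N^{2\delta}$. We claim that
\begin{equation}\label{eq:means}
B^k\langle\lambda^2\rangle\to I,\qquad B^{k-1}\langle\lambda_i^2\rangle\to I_i,\qquad B^{k-2}\langle\lambda_{ij}^2\rangle\to I_{ij}.
\end{equation}

We follow~\cite[Lemma 4.1]{polymath}. On $[0,\infty)^k$ write $F(t)=\int\phi(\xi)\prod_le^{-(1+i\xi_l)t_l}\d\xi$ with $\phi$ rapidly decreasing. Then $\langle\lambda^2\rangle$ is the integral against $\phi(\xi)\phi(\xi')$ of a product of $k$ factors
\[
\prod_{p>z}\bigl(1-p^{-1-s}-p^{-1-s'}+p^{-1-s-s'}\bigr),\qquad s=\frac{1+i\xi_l}L,\quad s'=\frac{1+i\xi_l'}L.
\]
Each factor is $O(L^3)$, so we may assume that $|\xi|,|\xi'|\leq L^{1/4}$. Then $|s|\log z=o(1)$, and the pole of $\zeta$ gives $\prod_{p>z}(1-p^{-1-s})=(1+o(1))sL/B$. So the factor equals
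\[
\frac{1+o(1)}B\cdot\frac{(1+i\xi_l)(1+i\xi_l')}{2+i\xi_l+i\xi_l'}.
\]
Integration yields $B^{-k}(\int(\partial_1\cdots\partial_kF)^2+o(1))$, which is the first limit in~\eqref{eq:means}. The other two follow in the same way from the restrictions of $F$ to $t_i=0$ and to $t_i=t_j=0$.

Finally, with $U_1$ and $U_2$ from Lemma~\ref{lem:chen}, put
\[
\omega=B^kr\lambda^2,\qquad\Omega_{ij}=B^kr\lambda_{ij}^2(\vartheta_iU_1+U_2).
\]
We have $\vartheta_i\lambda=\vartheta_i\lambda_i$ and $\vartheta_i\vartheta_j\lambda=\vartheta_i\vartheta_j\lambda_{ij}$, so $\vartheta_i\vartheta_j\omega\leq\Omega_{ij}$. Proposition~\ref{prop:removal} and~\eqref{eq:means} give the three approximations, with $c\to I$, $c_i\to I_i$ and $c_{ij}\leq C_1I_{ij}+o(1)\leq C_0\rho^2$. The bound for $\sum\omega^2$ follows from $\omega(n)\ll L^{O(1)}\prod_l\tau(n+h_l)^2$.
\end{proof}

\section{From prime pairs to dense sets}\label{sec:dense}

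\begin{proposition}\label{prop:dense}
For every $R$ there are $s\in\N$ and $c_0>0$, and for every $T\geq Rs$ there is $A_0$, such that the following holds. Let $0<\beta<1/4$, let $w$ be large in terms of $R$, $T$ and $\beta$, and let $h_0\in\N$. Then for $1\leq t\leq T$ there are sets $\mathcal D_t\subseteq\Z$ and non-negative $A_0$-tame functions $F_t,F_t^\flat$ with these properties.
\begin{enumerate}[label=(\roman*)]
\item The function $F_t$ is supported on $\Tw_{Wh_0t}$, and
\[
\|\widehat{F_t}-\widehat{F_t^\flat}\|_\infty\leq\beta N,\qquad F_t^\flat\geq c_0\Lambda_W\1_{\mathcal D_t}.
\]
\item Let $n\in[\beta N,3N/4]$ be coprime to $W$. Let $\Gamma_n$ be the graph on $\{0,\dots,T\}$ in which $t<t'$ are adjacent when $n+Wh_0t\notin\mathcal D_{t'-t}$. Then $\Gamma_n$ contains no $(R,s)$-configuration.
\end{enumerate}
\end{proposition}

We need a weighted form of the Motzkin--Straus inequality~\cite{motzkin}.

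\begin{lemma}\label{lem:MS}
Let $(q_a)$ be a probability measure on the vertices of a graph that gives mass less than $\sigma$ to every independent set. Then for all $Z_a\geq0$ we have
\[
\frac1\sigma\Bigl(\sum_aq_aZ_a\Bigr)^2\leq\sum_aq_aZ_a^2+\sum_{\{a,b\}\textup{ an edge}}(q_a+q_b)Z_aZ_b.
\]
\end{lemma}

\begin{proof}
We may delete the vertices with $q_a=0$. If $a,b$ are adjacent and $Z_aZ_b>0$, replace $(Z_a,Z_b)$ by $(Z_a+x/q_a,Z_b-x/q_b)$. The left-hand side is unchanged and the right-hand side is affine in $x$. So we can make one of the two variables zero without increasing the right-hand side. Eventually the support of $Z$ is independent, and then the claim is the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $\beta_0$ be small in terms of $R$. Apply Proposition~\ref{prop:sieve} with $\beta_0$ and with a large $k$ of the form $Rs$, and put $c_0=\beta_0\rho^2$. For each set $\mathbf t=\{t_1<\dots<t_k\}\subseteq\{0,\dots,T\}$, let $\omega_{\mathbf t}$ be the weight of the tuple $h_i=Wh_0t_i$. Define
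\[
F_t(x)=\vartheta(x)\vartheta(x+Wh_0t)\sum_{\mathbf t}\sum_{\substack{i<j\\ t_j-t_i=t}}\omega_{\mathbf t}(x-Wh_0t_i).
\]
By Lemma~\ref{lem:restr}, $F_t$ is $A_0$-tame with $A_0$ depending only on $k$ and $T$.

Let $\Xi$ be a maximal $1/N$-separated set of $\alpha\in\T$ at which some $|\widehat{F_t}(\alpha)|$ is at least $\beta N$. Each $\widehat{F_t}$ has derivative $O(A_0N^2)$, so tameness bounds $|\Xi|$ in terms of $A_0$, $T$ and $\beta$. For $\beta_1$ small in terms of $\beta$ and $A_0$, put
\[
\mathcal B=\{y\in W\Z:\ |y|\leq\beta_1N,\ \|\alpha y\|\leq\beta_1\text{ for all }\alpha\in\Xi\},\qquad\psi=|\mathcal B|^{-2}\1_{\mathcal B}*\1_{\mathcal B}.
\]
The pigeonhole principle gives
\begin{equation}\label{eq:wiener}
\int_0^1|\widehat\psi(\alpha)|\d\alpha=\frac1{|\mathcal B|}\ll_{R,T,\beta}\frac WN.
\end{equation}
We have $0\leq\widehat\psi\leq1$ everywhere, and $\widehat\psi=1+O(\beta_1)$ within $1/N$ of $\Xi$. Hence (i) holds for
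\[
F_t^\flat=F_t*\psi,\qquad\mathcal D_t=\{x:\ (x,W)=1,\ F_t^\flat(x)\geq c_0\Lambda_W(x)\}.
\]

Suppose now that $\Gamma_n$ contains an $(R,s)$-configuration, with vertex classes $V_a$ and probability measure $(q_a)$. Choose $\mathbf t$ containing all the $V_a$, and let $r$ be the Cram\'er model of its tuple. By Lemma~\ref{lem:unif} and~\eqref{eq:wiener}, we have $r*\psi(n)\geq\Lambda_W(n)/2$ once $w$ is large. Also, \eqref{eq:wiener} shows that $f\approx cr$ implies $f*\psi(n)=(c+o(1))\,r*\psi(n)$.

Let $\E$ denote expectation for the probability measure proportional to $m\mapsto\omega_{\mathbf t}(m)\psi(n-m)$. Proposition~\ref{prop:sieve} gives
\[
\E\vartheta_i=(1+O(\beta_0))\rho,\qquad\E\vartheta_i\vartheta_j\leq(C_0+O(\beta_0))\rho^2\quad(i\neq j).
\]
If $t_i<t_j$ are adjacent in $\Gamma_n$, then
\[
(\vartheta_i\vartheta_j\omega_{\mathbf t})*\psi(n)\leq F^\flat_{t_j-t_i}(n+h_i)<c_0\Lambda_W(n),
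\]
and so $\E\vartheta_i\vartheta_j\leq3\beta_0\rho^2$.

Put $Z_a=(s\rho)^{-1}\sum_{t_i\in V_a}\vartheta_i$. Since $\vartheta_i^2\leq\vartheta_i$ and $(s\rho)^{-1}\leq R\beta_0$, we get
\[
\E Z_a=1+O(\beta_0),\qquad\E Z_a^2\leq C_0+O(R\beta_0),
\]
and $\E Z_aZ_b\leq3\beta_0$ for adjacent $a,b$. Taking expectations in Lemma~\ref{lem:MS} and using Jensen's inequality, we obtain $1/\sigma\leq C_0+O(R\beta_0)$. For small $\beta_0$ this contradicts~\eqref{eq:sigma}.
\end{proof}

\section{The combinatorial problem}\label{sec:comb}

The crucial hypothesis in the next proposition is that the frequency attached to a pair $t<t'$ depends only on $t'-t$.

\begin{proposition}\label{prop:comb}
There are absolute constants $\varepsilon_0>0$ and $R$ with the following property. For all $M,s$ there is $\kappa>0$, and for all $M,s,J$ there is $T\geq Rs$, such that the following holds for every prime $X>T$.

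Let $a:\{1,\dots,T\}\to\Z_X^M$ be any map. For $1\leq c\leq J$, let $\nu_c$ be a probability measure on $\Z_X$ whose non-trivial Fourier coefficients are at most $\kappa$ in absolute value, and let $\Gamma_{c,y}$ $(y\in\Z_X)$ be graphs on $\{0,\dots,T\}$. Suppose that for every $0\leq t<t'\leq T$ there are $c\leq J$ and $\Phi\in\Lip(M)$ such that $b(y)=\Phi(a(t'-t)y/X)$ satisfies
\begin{equation}\label{eq:hole}
\frac1X\sum_yb(y)\geq\frac12-\eta,\qquad\sum_y\nu_c(y)b(y)\1_{\{t,t'\}\notin\Gamma_{c,y}}\leq\varepsilon_0.
\end{equation}
Then some $\Gamma_{c,y}$ with $\nu_c(y)>0$ contains an $(R,s)$-configuration.
\end{proposition}

We measure crowdedness by a Lipschitz functional. Fix the absolute constants
\[
\eta_1=\frac{\eta^2}4,\qquad\eta_2=\frac{\eta\eta_1^2}8,\qquad P=\Bigl\lceil\frac4{\eta_1^2}\Bigr\rceil,\qquad\Theta=\frac{16}{\eta^3\eta_1^2\eta_2^2}.
\]
For an array $b=(b_{ij})_{1\leq i<j\leq\ell}$ with entries in $[0,1]$, put
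\begin{equation}\label{eq:Delta}
\Delta(b)\coloneqq\max_{q\in[0,1]^\ell}\ \min_{S\subseteq\{1,\dots,\ell\}}\Bigl(\frac\Theta{\ell^2}\sum_{\substack{i,j\in S\\ i<j}}b_{ij}+\frac1\ell\sum_iq_i(\sigma-\1_S(i))\Bigr)\in[0,1].
\end{equation}

\begin{lemma}\label{lem:graph}
There is an absolute constant $R$ such that, if $\ell$ is large in terms of $s$, every graph $\Gamma$ on $\ell$ vertices with $\Delta(\1_\Gamma)\geq\eta^2/8$ contains an $(R,s)$-configuration.
\end{lemma}

\begin{proof}
Let $q$ attain the maximum in~\eqref{eq:Delta}. Every set $S$ spanning fewer than $\eta^2\ell^2/(8\Theta)$ edges satisfies $\sum_{i\in S}q_i<\sigma\sum_iq_i$. So $\Gamma$ remains crowded after the deletion of fewer than $\eta^2\ell^2/(8\Theta)$ edges.

The property of not being crowded is monotone, meaning that it is preserved by deleting vertices and edges. Alon and Shapira~\cite{AS} proved that for every monotone property and every $\beta>0$ there is $R$ such that, if a large graph on $\ell$ vertices needs at least $\beta\ell^2$ edge deletions to acquire the property, then at least half of its induced subgraphs on $R$ vertices lack it. Hence $\Gamma$ contains $\gg\ell^R$ copies of one crowded graph on $R$ vertices. By Erd\H os's theorem on complete partite hypergraphs~\cite{erdos}, it contains the $s$-fold blow-up of that graph when $\ell$ is large.
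\end{proof}

\subsection{Generic relations}\label{subsec:generic}
In this subsection and the next, $V$ is a vector space over $\mathbb Q$ and $a:\N\to V^M$ is an arbitrary map. Fix an idempotent ultrafilter $\mathfrak p$ on $(\N,+)$; see~\cite{HS}. A statement about $(x_1,\dots,x_n)\in\N^n$ holds \emph{generically} if it holds for $\mathfrak p$-almost every $x_1$, for $\mathfrak p$-almost every $x_2$, and so on. We use two facts.
\begin{itemize}
\item Every statement or its negation holds generically, and finitely many generic statements can be satisfied at once.
\item A generic statement remains generic if its variables are replaced by sums over successive disjoint blocks from a longer list of variables, some of which may be unused. This is where idempotence enters.
\end{itemize}

Put $t_0=0$, $t_i=x_1+\dots+x_i$, and $a_{ij}=a(t_j-t_i)$ for $0\leq i<j$. A relation $\sum_{i<j}k_{ij}\cdot a_{ij}=0$ with $k_{ij}\in\Z^M$ is \emph{valid} if it holds generically. Equations between the $a_{ij}$ are understood in this sense. By the two facts,
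\begin{equation}\label{eq:spread}
\text{validity and invalidity are preserved by increasing relabellings of the indices.}
\end{equation}

Fix $\ell\geq4$, and write $\infty$ for the index $\ell+1$. Put
\[
\mathcal Z=\{k\in\Z^M:\ k\cdot(a_{02}+a_{13}-a_{03}-a_{12})=0\},\qquad a_i^{(1)}=a_{i\infty}-a_{0\infty},\qquad a_i^{(2)}=a_{0i}.
\]
By~\eqref{eq:spread},
\begin{equation}\label{eq:split}
k\cdot a_{ij}=k\cdot(a_i^{(1)}+a_j^{(2)})\qquad(k\in\mathcal Z,\ 1\leq i<j\leq\ell).
\end{equation}
Let $\mathcal C$ be the set of $(k,k')\in\mathcal Z^2$ for which $k\cdot a_i^{(1)}+k'\cdot a_i^{(2)}$ does not depend on $i\in\{1,\dots,\ell\}$. For every other $(k,k')\in\mathcal Z^2$, these $\ell$ expressions are pairwise distinct, by~\eqref{eq:spread}. As $V$ is torsion-free, so are $\Z^M/\mathcal Z$ and $\Z^{2M}/\mathcal C$.

Let $G\subseteq\T^M\times\T^M$ be the annihilator of $\mathcal C$, and let $G_1,G_2$ be its two projections. Let $K$ be the identity component of $\{\theta\in\T^M:(\theta,-\theta)\in G\}$.

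\begin{lemma}[Splitting]\label{lem:split}
We have $G+(K\times K)=G_1\times G_2$.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. By duality it suffices to show that if $(k,k')\in\mathcal C$ and $k$ annihilates $K$, then $(k,0)\in\mathcal C$.

The group $\{\theta:(\theta,-\theta)\in G\}$ is the annihilator of $\{l-l':(l,l')\in\mathcal C\}$, so a positive multiple of $k$ lies in the latter set. After replacing $(k,k')$ by that multiple, we may assume that $k=l-l'$ with $(l,l')\in\mathcal C$. Then
\[
k\cdot a_i^{(1)}+l'\cdot(a_i^{(1)}+a_i^{(2)})\quad\text{does not depend on }i.
\]
Define $E(x,y)=l'\cdot(a(x+y)-a(x)-a(y))$. By~\eqref{eq:split}, for $1<i<\ell$ we have
\[
E(x_i,x_{i+1})=-l'\cdot(a_i^{(1)}+a_i^{(2)}).
\]
Therefore
\[
E(x_2,x_3)-E(x_3,x_4)=k\cdot(a_2^{(1)}-a_3^{(1)})=k'\cdot(a_3^{(2)}-a_2^{(2)}).
\]
By~\eqref{eq:split}, the last two expressions equal $k\cdot(a_{24}-a_{34})$ and $k'\cdot(a_{13}-a_{12})$. So, generically in $(u,x,y)$,
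\[
E(u,x)-E(x,y)=k\cdot(a(x+y)-a(y))=k'\cdot(a(u+x)-a(u)).
\]

The middle expression does not involve $u$, so $E(u,x)=E(u',x)$ generically in $(u,u',x)$. The last expression does not involve $y$, so $E(x,y)=E(x,y')$ generically in $(x,y,y')$. Hence $E(u,x)=E(u,y)=E(x,y)$ generically in $(u,x,y)$. It follows that $k\cdot a_2^{(1)}=k\cdot a_3^{(1)}$, which means that $(k,0)\in\mathcal C$.
\end{proof}

\subsection{Kneser's inequality and the limiting array}
We use Kneser's inequality in the following robust form~\cite[Corollary 1.2]{tao}. Let $A,A'$ be measurable subsets of a compact connected abelian group with Haar probability measure $|\cdot|$. If $0<\beta<\min(|A|,|A'|)$, then
\begin{equation}\label{eq:kneser}
|\{\1_A*\1_{A'}\geq\beta^2\}|\geq\min(|A|+|A'|,1)-2\beta.
\end{equation}

Let $\mathcal X$ be a coset of $G$, with its invariant probability measure $\mathrm m$. Write its points as $u=(u^{(1)},u^{(2)})$. The group $K$ acts on $\mathcal X$ by $u\mapsto u+(\theta,-\theta)$, and we write $\overline f$ for the average of a function $f$ over this action. For a continuous $\Psi:\T^M\to[0,1]$ define
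\begin{gather*}
\mathcal I(f,f')=\iint f(u)f'(v)\Psi(u^{(1)}+v^{(2)})\d\mathrm m(u)\d\mathrm m(v),\\
\mathcal G=\Bigl\{u\in\mathcal X:\int_K\Psi(u^{(1)}+u^{(2)}+\theta)\d\theta\geq\frac12-2\eta\Bigr\},\qquad
\mathcal E(f)=\Bigl\{u\in\mathcal G:\overline f(u)\geq\frac14+3\eta\Bigr\}.
\end{gather*}
Both sets are $K$-invariant.

\begin{lemma}\label{lem:kneser}
We have $\mathrm m(\mathcal G)\geq\mathcal I(1,1)-1/2+2\eta$. For measurable $f,f':\mathcal X\to[0,1]$ we have
\[
\mathcal I(f,f')\geq\frac{\eta^3\eta_2^2}4\Bigl(\mathrm m(\mathcal E(f)\cap\mathcal E(f'))-\frac{2\eta_2}\eta\Bigr).
\]
\end{lemma}

\begin{proof}
Let $f_1$ be the conditional expectation of $f$ given $u^{(1)}$, and let $f_2'$ be that of $f'$ given $u^{(2)}$. By Lemma~\ref{lem:split},
\begin{equation}\label{eq:fibre}
\mathcal I(f,f')=\int_{\mathcal X}\iint_{K^2}f_1(u^{(1)}+\theta)f_2'(u^{(2)}-\theta')\Psi(u^{(1)}+u^{(2)}+\theta-\theta')\d\theta\d\theta'\d\mathrm m(u).
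\end{equation}
Taking $f=f'=1$ gives the first claim.

For the second, put
\[
A_u=\{\theta\in K:f_1(u^{(1)}+\theta)\geq\eta_2\},\qquad A_u'=\{\theta\in K:f_2'(u^{(2)}-\theta)\geq\eta_2\}.
\]
The integral of $f$ over the set where $f_1<\eta_2$ is at most $\eta_2$. So Markov's inequality gives $|A_u|\geq\overline f(u)-\eta$ outside a set of measure at most $\eta_2/\eta$, and similarly for $A_u'$.

Let $u\in\mathcal E(f)\cap\mathcal E(f')$ lie outside these two sets. Then $|A_u|,|A_u'|\geq1/4+2\eta$. Since $K$ is connected, \eqref{eq:kneser} shows that $\1_{A_u}*\1_{-A_u'}\geq\eta^2/4$ on a set of measure at least $1/2+3\eta$. As $u\in\mathcal G$, the integral of $\theta\mapsto\Psi(u^{(1)}+u^{(2)}+\theta)$ over that set is at least $\eta$. So the inner double integral in~\eqref{eq:fibre} is at least $\eta_2^2\eta^3/4$.
\end{proof}

Let $\xi=(\xi_{ij})_{0\leq i<j\leq\ell+1}$, with $\xi_{ij}\in\T^M$, be a Haar-random element of the annihilator of the valid relations. Thus $\E\,e(\sum k_{ij}\cdot\xi_{ij})$ is $1$ if the corresponding relation is valid, and $0$ otherwise. By~\eqref{eq:spread}, all the $\xi_{ij}$ have the same law.

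\begin{lemma}\label{lem:model}
Let $\ell$ be a multiple of $P$ that is large in terms of $M$ only. If $\Phi\in\Lip(M)$ and $\E\Phi(\xi_{12})\geq1/2-5\eta/4$, then
\[
\E\,\Delta\bigl((\Phi(\xi_{ij}))_{1\leq i<j\leq\ell}\bigr)\geq\eta^2/4.
\]
\end{lemma}

\begin{proof}
In this proof $o(1)$ denotes a quantity that is bounded, uniformly in the set $S$ below, by a random variable whose expectation tends to $0$ as $\ell\to\infty$, at a rate depending only on $M$. Split $\{1,\dots,\ell\}$ into consecutive blocks $I_1,\dots,I_P$ of equal size. Let $\Psi\in\Lip(M)$ be the average of $\Phi$ over translates by the annihilator $\mathcal Z^\perp$.

\smallskip
\emph{Frequencies outside $\mathcal Z$.} Let $k\notin\mathcal Z$, $p<p'$ and $S\subseteq\{1,\dots,\ell\}$. Two applications of Cauchy--Schwarz give
\[
\Bigl|\frac{P^2}{\ell^2}\sum_{i\in S\cap I_p}\sum_{j\in S\cap I_{p'}}e(k\cdot\xi_{ij})\Bigr|^4\leq\frac{P^4}{\ell^4}\sum_{i,i'\in I_p}\sum_{j,j'\in I_{p'}}e\bigl(k\cdot(\xi_{ij}+\xi_{i'j'}-\xi_{ij'}-\xi_{i'j})\bigr).
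\]
By~\eqref{eq:spread}, the terms with $i\neq i'$ and $j\neq j'$ have expectation zero. So the right-hand side has expectation at most $2P/\ell$. The function $\Phi-\Psi$ is $2M$-Lipschitz, and its Fourier coefficients vanish on $\mathcal Z$. Approximating it by Fej\'er means, we may replace $\Phi(\xi_{ij})$ by $\Psi(\xi_{ij})$ in such double averages, with error $o(1)$.

\smallskip
\emph{Equidistribution of the vertices.} Let $u_i\in\T^{2M}$ be the sum of $(\xi_{i\infty}-\xi_{0\infty},\xi_{0i})$ and a Haar-random element of $\mathcal Z^\perp\times\mathcal Z^\perp$, these elements being independent of each other and of $\xi$. By~\eqref{eq:split},
\[
\Psi(\xi_{ij})=\Psi(u_i^{(1)}+u_j^{(2)}).
\]
Characters in $\mathcal C$ take the same value at every $u_i$, so all the $u_i$ lie in $\mathcal X\coloneqq u_1+G$. For a character outside $\mathcal C$, the values at distinct $u_i$ are orthogonal random variables, so its average over a block has mean square $P/\ell$.

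Using Fej\'er means again, we see that the empirical measure of $(u_i)_{i\in I_p}$ and the measure $\mathrm m$ integrate all $1$-Lipschitz functions alike, up to $o(1)$. By Kantorovich--Rubinstein duality, for each $p$ there is a coupling of a uniform $i\in I_p$ with an $\mathrm m$-distributed $u\in\mathcal X$ in which the mean distance from $u$ to $u_i$ is $o(1)$.

In these couplings, let $q_i$ be the conditional probability that $u\in\mathcal G$ given $i$. For a set $S$, let $f_p(u)$ be the conditional probability that $i\in S$ given $u$, in the $p$th coupling. Then for $p<p'$ we have
\begin{equation}\label{eq:blocks}
\frac{P^2}{\ell^2}\sum_{i\in S\cap I_p}\sum_{j\in S\cap I_{p'}}\Phi(\xi_{ij})=\mathcal I(f_p,f_{p'})+o(1).
\end{equation}
Taking $S=\{1,\dots,\ell\}$ and using the first part of Lemma~\ref{lem:kneser}, we get
\begin{equation}\label{eq:good}
\E\,\mathrm m(\mathcal G)\geq3\eta/4-o(1).
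\end{equation}

\smallskip
\emph{The functional.} Let $S$ be arbitrary, and put $x=P^{-1}\sum_p\mathrm m(\mathcal E(f_p))$. As $\mathcal G$ is $K$-invariant and $\sigma=1/4+4\eta$,
\[
\frac1\ell\sum_iq_i(\sigma-\1_S(i))=\frac1P\sum_p\int_{\mathcal G}(\sigma-\overline{f_p})\d\mathrm m\geq\eta\,\mathrm m(\mathcal G)-x.
\]
By Cauchy--Schwarz, $\sum_{p<p'}\mathrm m(\mathcal E(f_p)\cap\mathcal E(f_{p'}))\geq(P^2x^2-P)/2$. If $x\geq\eta_1$, then~\eqref{eq:blocks} and Lemma~\ref{lem:kneser} give
\[
\frac\Theta{\ell^2}\sum_{\substack{i,j\in S\\ i<j}}\Phi(\xi_{ij})\geq\frac{\Theta\eta^3\eta_2^2}8\Bigl(x^2-\frac1P-\frac{2\eta_2}\eta\Bigr)-o(1)\geq1-o(1)\geq x-o(1).
\]
If $x<\eta_1$, we use only that this sum is non-negative. In both cases the expression in~\eqref{eq:Delta} is at least $\eta\,\mathrm m(\mathcal G)-\eta_1-o(1)$. The weights $q_i$ do not depend on $S$, so~\eqref{eq:good} gives $\E\Delta\geq\eta^2/2-o(1)$.
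\end{proof}

\subsection{Returning to the finite problem}

\begin{proof}[Proof of Proposition~\ref{prop:comb}]
Put $\varepsilon_0=\eta^2/(100\Theta)$, and take $R$ from Lemma~\ref{lem:graph}. Choose $\ell$ in terms of $M$ and $s$ so that Lemmas~\ref{lem:graph} and~\ref{lem:model} apply.

For $\Phi\in\Lip(M)$, the function $(\theta_{ij})\mapsto\Delta((\Phi(\theta_{ij})))$ is $\Theta M$-Lipschitz. So there is $D=D(M,\ell)$ such that both this function and $\Phi$ are uniformly within $\varepsilon_0$ of their Fej\'er means of degree $D$. Put $\kappa=\varepsilon_0(2D+1)^{-M\ell^2}$. This does not depend on $J$.

Fix $J$, and suppose that there is a counterexample for every $T\geq Rs$, with a prime $X_T>T$. A non-principal ultraproduct of the fields $\Z_{X_T}$ is a vector space $V$ over $\mathbb Q$, and the frequency maps combine into a map $a:\N\to V^M$. Apply the constructions of the last two subsections to this map.

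Let $\ell'$ be large in terms of $\ell$, $M$ and $J$. Choose integers $t_1<\dots<t_{\ell'}$ for which a relation with coefficients at most $D$ holds among the $a(t_j-t_i)$ exactly when it is valid. These are finitely many conditions, so they also hold in one of the counterexamples with $T\geq t_{\ell'}$. Fix that counterexample.

Colour each pair $t_i<t_j$ by its index $c$ and by an element of a fixed finite $\varepsilon_0$-net of $\Lip(M)$ approximating its function. By Ramsey's theorem there is a set of $\ell$ of the $t_i$ all of whose pairs have the same colour $(c,\Phi)$. Rename these $t_1<\dots<t_\ell$. By~\eqref{eq:spread}, they still satisfy exactly the valid relations with coefficients at most $D$.

Put $b_{ij}(y)=\Phi(a(t_j-t_i)y/X)$. Comparing Fej\'er means term by term and using the first part of~\eqref{eq:hole}, we obtain $\E\Phi(\xi_{12})\geq1/2-\eta-3\varepsilon_0$. So Lemma~\ref{lem:model} applies. The same comparison for the measure $\nu_c$ gives
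\[
\sum_y\nu_c(y)\Delta(b(y))\geq\E\,\Delta\bigl((\Phi(\xi_{ij}))\bigr)-3\varepsilon_0\geq\eta^2/4-3\varepsilon_0.
\]
Let $\Gamma_y$ be the graph induced by $\Gamma_{c,y}$ on $t_1,\dots,t_\ell$. From~\eqref{eq:Delta},
\[
\Delta(\1_{\Gamma_y})\geq\Delta(b(y))-\frac\Theta{\ell^2}\sum_{i<j}b_{ij}(y)\1_{\{t_i,t_j\}\notin\Gamma_y}.
\]
By the second part of~\eqref{eq:hole}, the subtracted term has $\nu_c$-mean at most $\Theta\varepsilon_0$. So $\Delta(\1_{\Gamma_y})\geq\eta^2/8$ for some $y$ with $\nu_c(y)>0$. By Lemma~\ref{lem:graph}, $\Gamma_y$ contains an $(R,s)$-configuration, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{MT}}\label{sec:final}

We prove (i) with at most $2\varepsilon N$ exceptions up to $N/2$, and (ii) for odd $m\in[2\varepsilon N,N/2]$. The theorem follows on replacing $N$ by $2N$ and $\varepsilon$ by $\varepsilon/4$. We may assume that $\varepsilon$ is small.

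\subsection{Bounded models}
Let $X$ be a prime with $\eta\varepsilon N/8\leq QX\leq\eta\varepsilon N/4$. A \emph{cell} is the intersection of a reduced class modulo $Q$ with an interval $(vQX,(v+1)QX]$, where $1\leq v\leq N/(2QX)$. There are at most $J\coloneqq\lceil4Q/(\eta\varepsilon)\rceil$ cells. They lie in $[\eta\varepsilon N/8,3N/4]$ and cover the integers in $(QX,N/2]$ that are coprime to $Q$.

Write a cell as $\{n_0+Qy:1\leq y\leq X\}$, identify it with $\Z_X$, and put
\[
\nu(y)=\Lambda_W(n_0+Qy)/\Lambda_Q(n_0).
\]
We write $\E$ for the uniform average over $\Z_X$, and normalise Fourier coefficients and convolutions on $\Z_X$ by this average.

As a function on $\Z$, $\nu-1$ is a combination of phases $e(ay/q)$, where $1<q\mid W/Q$ and $(a,q)=1$. Their coefficients have size $1/\varphi(q)\leq1/w_0$, and at most one of these frequencies is within $X^{-1/2}$ of a given point. Hence $\E\nu=1+o(1)$ and
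\begin{equation}\label{eq:nu}
|\E(\nu(y)-1)e(\xi y/X)|\leq2/w_0\qquad(\xi\in\Z_X).
\end{equation}

\begin{lemma}\label{lem:bounded}
For every $\beta>0$ there is $M$ such that the following holds when $w_0$ is large in terms of $\beta$. For every $0\leq f\leq\nu$ there is $g:\Z_X\to[0,2]$ with these properties.
\begin{enumerate}[label=(\roman*)]
\item For all $\alpha\in\R$ we have $|\sum_{y=1}^X(f-g)(y)e(\alpha y)|\leq\beta X$.
\item For every $S\subseteq\Z_X$ there are $a\in\Z_X^M$ and $\Phi\in\Lip(M)$ such that $b(y)=\Phi(ay/X)$ satisfies $\E b=\E\1_S$ and $\E bf=\E\1_Sg$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:restr} at length $X$, the Fourier coefficients of $f$ have $\ell^{5/2}$ norm $O(1)$. Let $\beta_1$ be small in terms of $\beta$. Let $a\in\Z_X^{M'}$ list the frequencies at which the coefficient is at least $\beta_1$, padded with zeros so that $M'$ depends only on $\beta_1$.

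Fix a smooth even $\chi:\T^{M'}\to[0,1]$ that equals $1$ within $\beta_1/2$ of the origin and vanishes beyond distance $\beta_1$. By the pigeonhole principle, $\E\chi(ay/X)\gg_\beta1$. Put
\[
\psi(y)=\frac{\chi(ay/X)}{\E_{y'}\chi(ay'/X)},\qquad g=f*\psi.
\]
The Fourier coefficients of $\psi$ have $\ell^1$ norm $O_\beta(1)$, so~\eqref{eq:nu} gives $0\leq g\leq\nu*\psi\leq2$.

The Fourier coefficients of $f-g$ are $O(\beta_1)$ and have $\ell^{5/2}$ norm $O(1)$, so their $\ell^4$ norm is $O(\beta_1^{3/8})$. Now (i) follows from Fourier inversion and H\"older's inequality, because
\[
\sum_{\xi\in\Z_X}\min\bigl(1,(X\|\alpha+\xi/X\|)^{-1}\bigr)^{4/3}\ll1.
\]
For (ii) take $b=\1_S*\psi$. This equals $\Phi(ay/X)$ for the $O_\beta(1)$-Lipschitz function
\[
\Phi(\theta)=\min\Bigl(1,\frac{\E_{y'}\1_S(y')\chi(\theta-ay'/X)}{\E_{y'}\chi(ay'/X)}\Bigr).
\]
Adding dummy coordinates, we may take $\Phi\in\Lip(M)$ with $M=O_\beta(1)$.
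\end{proof}

\subsection{Choosing the gap}
Take $\varepsilon_0$ and $R$ from Proposition~\ref{prop:comb}, and then $s$ and $c_0$ from Proposition~\ref{prop:dense}. These four constants are absolute. The other parameters are chosen in the following order.
\begin{enumerate}
\item Choose $\beta$ small in terms of $\varepsilon$. Lemma~\ref{lem:bounded} gives $M$, and Proposition~\ref{prop:comb} gives $\kappa$.
\item Choose $w_0\geq3/\kappa$, large enough for Lemma~\ref{lem:bounded}. This fixes $Q$ and $J$.
\item Proposition~\ref{prop:comb} gives $T$, and Proposition~\ref{prop:dense} gives $A_0$.
\item Choose $\beta'<\eta\varepsilon/8$, small in terms of $\varepsilon$ and $A_0$. Then choose $w\geq w_0$, large enough for Proposition~\ref{prop:dense} with $\beta'$ in place of $\beta$.
\end{enumerate}
The number $H=WT$ depends only on $\varepsilon$. Given $h_0$ and a large $N$, take $\mathcal D_t$, $F_t$ and $F_t^\flat$ from Proposition~\ref{prop:dense}.

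For each $t\leq T$ and each cell $c$, let $g_{t,c}$ be the function that Lemma~\ref{lem:bounded} attaches to $f_{t,c}(y)=\nu(y)\1_{\mathcal D_t}(n_0+Qy)$. We claim that there is $t\leq T$ such that
\begin{equation}\label{eq:half}
|\{y\in\Z_X:\ g_{t,c}(y)\geq\varepsilon_0/2\}|\geq(1/2+\eta)X\qquad\text{for every cell }c.
\end{equation}

Suppose not. Apply Lemma~\ref{lem:bounded}(ii) to the set where $g_{t,c}<\varepsilon_0/2$. For each $t$ we obtain a cell $c(t)$ and a function $b_t(y)=\Phi_t(a(t)y/X)$, with $\Phi_t\in\Lip(M)$, such that
\[
\E b_t\geq1/2-\eta,\qquad\E b_tf_{t,c(t)}\leq\varepsilon_0/2.
\]
For each cell $c$, let $\nu_c$ be the probability measure proportional to $\nu$, and let $\Gamma_{c,y}=\Gamma_{n_0+Qy}$. By~\eqref{eq:nu}, the non-trivial Fourier coefficients of $\nu_c$ are at most $\kappa$.

For a pair $t<t'$ use the cell $c(t'-t)$ and the function
\[
b(y)=b_{t'-t}(y+Wh_0t/Q).
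\]
This has frequency vector $a(t'-t)$, since the shift only translates $\Phi_{t'-t}$. The shift is a period of $\nu$ on $\Z$, and only boundedly many $y$ leave the cell under it. Also, $\{t,t'\}\notin\Gamma_{c,y}$ means that $n_0+Qy+Wh_0t\in\mathcal D_{t'-t}$. So the second sum in~\eqref{eq:hole} is at most $\varepsilon_0/2+o(1)$, and~\eqref{eq:hole} holds.

Proposition~\ref{prop:comb} now yields an $n$ in a cell, coprime to $W$, for which $\Gamma_n$ contains an $(R,s)$-configuration. This contradicts Proposition~\ref{prop:dense}(ii) and proves the claim.

\subsection{Counting representations}
Fix $t$ satisfying~\eqref{eq:half}, and put $h=Wh_0t\leq Hh_0$. Define $f$ and $g$ on $\Z$ to vanish outside the cells, and on each cell $c$ put
\[
f(n)=\Lambda_W(n)\1_{\mathcal D_t}(n),\qquad g(n)=\Lambda_Q(n)g_{t,c}(y)\qquad(n=n_0+Qy).
\]
Since $f\leq\Lambda_W$ and $g\leq2\Lambda_Q$, Lemma~\ref{lem:restr}, applied with the primorials $W$ and $Q$, shows that both functions are tame with an absolute constant. Summing Lemma~\ref{lem:bounded}(i) over the cells gives $\|\widehat f-\widehat g\|_\infty\leq\beta N$.

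Let $\varepsilon N\leq m\leq N/2$. By~\eqref{eq:half}, each reduced class modulo $Q$ contains at least $(1/2+\eta)(m/Q-2X)$ integers $n\in[1,m)$ with $g(n)\geq\varepsilon_0\Lambda_Q(n)/2$. If two reduced classes add up to $m$, the pigeonhole principle therefore gives at least $\eta m/Q$ representations of $m$ as a sum of two such integers from these classes. For even $m$, the number of such pairs of classes is at least
\[
\prod_{2<p\leq w_0}(p-2)\gg\varphi(Q)^2/Q.
\]
Hence $g*g(m)\gg\varepsilon N$ for all even $m\in[\varepsilon N,N/2]$, with an absolute implied constant. As $g$ is supported on odd integers, for odd $m\in[2\varepsilon N,N/2]$ we also get
\[
g*g*g(m)\geq\sum_{n\leq m/2}g(n)\,g*g(m-n)\gg\varepsilon^2N^2.
\]

Now apply~\eqref{eq:transfer} to $f$ and $g$. Since $\beta$ is small in terms of $\varepsilon$, the ternary lower bound holds for $f$, and the binary one holds for $f$ with at most $\varepsilon N/2$ exceptions. Both bounds pass to $F_t^\flat\geq c_0f$.

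Finally, apply~\eqref{eq:transfer} to $F_t$ and $F_t^\flat$. Since $\beta'$ is small in terms of $\varepsilon$ and $A_0$, we obtain $F_t*F_t(m)>0$ for all but $\varepsilon N$ even $m\in[\varepsilon N,N/2]$, and $F_t*F_t*F_t(m)>0$ for all odd $m\in[2\varepsilon N,N/2]$. As $F_t$ is supported on $\Tw_h$, this proves Theorem~\ref{MT}. \qed

\end{document}
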